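\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\newcommand\sC{{\mathcal C}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sH{{\mathcal H}}
\newcommand\sI{{\mathcal I}}
\newcommand\sL{{\mathcal L}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\sR{{\mathcal R}}
\newcommand\sS{{\mathcal S}}
\newcommand\sU{{\mathcal U}}
\newcommand\sV{{\mathcal V}}
\newcommand\rp{{\mathbf P}}
\newcommand\rc{{\mathbf C}}
\newcommand\rd{{\mathbf D}}
\newcommand\FM{{\mathsf S}}
\newcommand\wC{{\widetilde C}}
\newcommand\wF{{\widetilde F}}
\newcommand\hX{{\widehat X}}
\newcommand\hB{{\widehat B}}
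\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}

\title[The Gruson--Lazarsfeld--Peskine bound in abelian varieties]
{The Gruson--Lazarsfeld--Peskine bound for curves in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an integral curve of degree $d$ generating a polarized complex abelian
variety of dimension $n$ is $(d-n+3)$-Theta-regular. The polarization is arbitrary,
and the bound is attained in every dimension.
\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Gruson, Lazarsfeld and Peskine (\cite{GLP} Theorem 1.1), the ideal
sheaf of an integral non-degenerate curve of degree $d$ in $\rp^n$ is
Castelnuovo--Mumford $(d-n+2)$-regular. The bound improves as the span of the curve
grows: it depends only on the amount by which $d$ exceeds the degree of a rational
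normal curve.

The corresponding notion of regularity on a polarized abelian variety $(X,\Theta)$ is
due to Pareschi and Popa (\cite{PP1} Definition 6.1). For a coherent sheaf $\sF$ on $X$ put
\begin{equation}\label{V}
V^i(\sF):=\{\alpha\in\Pic^0(X)\,|\,H^i(X,\sF\otimes\alpha)\neq0\}.
\end{equation}
One calls $\sF$ \emph{$M$-regular} if $\codim V^i(\sF)>i$ for every $i>0$, and
\emph{$m$-$\Theta$-regular} if $\sF\otimes\Theta^{\otimes(m-1)}$ is $M$-regular.
Lombardi and Niu proved that the ideal sheaf of an integral curve of degree $d$ in an
abelian variety of dimension $n$ is $(d+n+1)$-$\Theta$-regular when $\Theta$ is globally
generated, and $(4d+2n+1)$-$\Theta$-regular in general (\cite{LN1} Theorem 1.1; see
\cite{LN2} Theorem 1.1 for arbitrary characteristic).

These bounds increase with $n$, whereas the projective theorem suggests that they should
decrease. A curve generating $X$ has degree at least $n$. The curves of degree $n$ are the
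Abel--Jacobi curves, which are $3$-$\Theta$-regular (\cite{PP1} Theorem 4.1) and play the
role of rational normal curves (\emph{cf}. \cite{PP2} \S6). The exact counterpart of
the Gruson--Lazarsfeld--Peskine bound is therefore $d-n+3$. We prove it, with no
assumption on the polarization or on the singularities of the curve.

\begin{theorem}\label{main}
Let $\Theta$ be an ample line bundle on a complex abelian variety $X$ of dimension
$n\geq2$. Let $C\subset X$ be a reduced and irreducible curve of degree $d=(\Theta\cdot C)$,
and let $k$ be the dimension of the abelian subvariety generated by $C-C$. Then
$$\sI_C\quad\mbox{ is }\quad(d-k+3)\mbox{-}\Theta\mbox{-regular}.$$
In particular, if $C$ is non-degenerate (that is, $k=n$), then $\sI_C$ is
$(d-n+3)$-$\Theta$-regular.
\end{theorem}

It follows from \cite{PP1} Theorem 6.3 that $\sI_C\otimes\Theta^{\otimes(d-k+3)}$ is globally
generated. The bound $d-n+3$ is attained for every $n$ when $d=n$, and for every $d\geq 2$ when
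$n=2$ (Example \ref{ex1}). We do not claim that it is attained for the other pairs $(d,n)$,
but in every dimension there are non-degenerate curves of arbitrarily large degree whose
regularity exceeds $d/2$ (Example \ref{ex2}). In Picard number one we can determine
the extremal curves.

\begin{theorem}\label{extremal}
In the situation of Theorem \ref{main}, assume that $X$ has Picard number one. Then $\sI_C$ is
$(d-n+2)$-$\Theta$-regular, unless $(X,\Theta)$ is a polarized Jacobian and $C$ is an
Abel--Jacobi curve.
\end{theorem}

Here is an outline of the proof of Theorem \ref{main}. Following \cite{GLP} and \cite{LN1},
we recover $\sI_C$ from a presentation of the direct image $F$ of a general line bundle on
the normalization of $C$. The gain of $k$ comes from taking $\chi(F)=2-k$. For $k\geq3$
such a sheaf violates generic vanishing, and the multiplication maps one would like to use need
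not be surjective. Two observations get around this. First, $F$ is the top cohomology
sheaf of a complex that does satisfy generic vanishing, namely the Fourier--Mukai transform
of a line bundle on a Brill--Noether locus (Proposition \ref{recip}). Second, a
modification of the Eagon--Northcott construction (Proposition \ref{en}) shows that
only the \emph{rank} of the multiplication map matters, and this is at most $d-k+2$.
The idea of multiplying sections of varying twists by $\Pic^0(X)$ is taken from
\cite{PP1}, and the use of Kleiman's theorem to choose $F$ from \cite{LN1}.

\section{Setting and Proof}
We keep the notation of Theorem \ref{main}. After a translation we have $0\in C$, and we let
$B\subset X$ be the abelian subvariety generated by $C$. Let $\wC$ be the normalization
of $C$, $g$ its genus, $\wC_j$ its symmetric products, and $f:\wC\to X$ the induced map. Put
$$r:=d-k+2.$$
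By the Matsusaka--Ran theorem we have $d\geq k$, and equality forces $C$ to be smooth with
polarized Jacobian $(B,\Theta|_B)$ (\cite{Ra}; see also \cite{De} and \cite{BL} \S11.8).
Thus $r\geq2$.

We write $\hX=\Pic^0(X)$ additively, and $P_b$ is the line bundle given by $b\in\hX$.
An \emph{abelian divisor} is a translate of an abelian subvariety of codimension one.
Complexes are bounded with coherent cohomology, and their tensor products are derived.
We write $M\in\rd^{\leq q}$ if $\sH^j(M)=0$ for $j>q$, and similarly for $\rd^{\geq q}$.
The \emph{fibre} of a morphism of complexes is its cone shifted by $-1$.
The loci \eqref{V} and $M$-regularity are defined for complexes by means of
hypercohomology. A complex $M$ is \emph{GV} if $\codim V^i(M)\geq i$ for all $i>0$.
Both conditions are preserved by extensions, direct summands and the shift $[1]$.

Let $\sP$ be the Poincar\'e bundle. We use the Fourier--Mukai transform in the
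contravariant form
$$\FM(M):=R\sH om\big(R{\rm pr}_{\hX*}({\rm pr}_X^*M\otimes\sP),\sO_{\hX}\big).$$
Mukai's theorems \cite{Mu} and Grothendieck duality give the following
(\emph{cf}. \cite{Sc}).
\begin{itemize}
\item $\FM$ is an anti-equivalence. Its inverse is the analogous functor on $\hX$, also
denoted by $\FM$, and $\FM(\rc(a))=P_{-a}$ for $a\in\hX$.
\item The derived restriction of $\FM(M)$ to $b$ is $R\Gamma(M\otimes P_b)^\vee$. In
particular $\FM$ sends sheaves to $\rd^{\leq0}$.
\item $\FM(M\otimes M')\cong R\sigma_*(\FM(M)\boxtimes\FM(M'))$, where $\sigma$ is the
addition of $\hX$.
\end{itemize}
Let $\sE_b$ be the pull-back of the vector bundle $\FM(\Theta)$ under $a\mapsto b-a$.
By base change we obtain isomorphisms, functorial in $M$,
\begin{equation}\label{pars}
H^i(X,M\otimes\Theta\otimes P_b)^\vee\cong H^{-i}(\hX,\FM(M)\otimes\sE_b).
\end{equation}

The first lemma is a version for complexes of criteria of Hacon \cite{Ha} and
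Pareschi--Popa \cite{PP3}.

\begin{lemma}\label{gv}
Let $M$ and $M'$ be complexes on $X$.
\begin{enumerate}
\item[(i)] $M$ is GV if and only if $\FM(M)\in\rd^{\geq0}$. It is $M$-regular if and only
if, in addition, $\sH^0\FM(M)$ is torsion-free.
\item[(ii)] If $M$ is GV and $L$ is an ample line bundle, then $V^i(M\otimes L)=\emptyset$
for $i>0$.
\item[(iii)] If $M$ and $M'$ are GV, then so is $M\otimes M'$. This product is $M$-regular if
$W+W'=\hX$ for all associated varieties $W$ of $\sH^0\FM(M)$ and $W'$ of $\sH^0\FM(M')$,
for instance if one factor is $M$-regular.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W\subset\hX$ be a subvariety of codimension $c$, with generic point $\eta$. By the
self-duality of the Koszul complex, $W\subset V^i(M)$ if and only if
${\rm Ext}^{c-i}_{\sO_\eta}(\rc(\eta),\FM(M)_\eta)\neq0$. Let $q$ be the lowest degree in which
$\FM(M)$ has cohomology. This group vanishes for $c-i<q$, and for $c-i=q$ it is non-zero
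exactly when $W$ is associated to $\sH^q\FM(M)$. This gives (i). Part (ii) follows from
\eqref{pars} with $L$ in place of $\Theta$.

In (iii), the complex $\FM(M\otimes M')$ lies in $\rd^{\geq0}$, and its $\sH^0$ is
$\sigma_*(\sH^0\FM(M)\boxtimes\sH^0\FM(M'))$. The associated varieties of the box product are
the products $W\times W'$, and those of its direct image are among their images.
\end{proof}

The second lemma is a variant of \cite{GLP} Lemma 1.6 and \cite{LN1} Lemma 2.1.

\begin{lemma}\label{cone}
Let $J\in\rd^{\leq0}$, and let $J\to\sI_C$ be a morphism with cone $M$. Assume that $\sH^0(M)$
has finite support and that $\sH^q(M)$ is supported on $C$ for $q>-n$. Then
$V^i(\sI_C\otimes L)\subset V^i(J\otimes L)$ for every line bundle $L$ and every $i>0$.
\end{lemma}
\begin{proof}
The groups $H^p(\sH^q(M)\otimes L\otimes P_b)$ vanish for $p+q>0$ by dimension. Hence
$H^i(M\otimes L\otimes P_b)=0$ for $i>0$.
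\end{proof}

The next proposition uses two presentations of the same sheaf, each with its own
positivity property. Its proof is modelled on Kempf's construction of the Eagon--Northcott
complex as the direct image of a Koszul complex.

\begin{prop}\label{en}
Let $E$ be a direct sum of $s\geq1$ line bundles in $\Pic^0(X)$, and let $K\to G\to E$ be
morphisms with $K,G\in\rd^{\leq0}$. Assume that $\sH^0(K)\to E$ and $\sH^0(G)\to E$ have the
same cokernel $F$, which is a torsion-free sheaf of rank one on $C$. If $K[1]$ and
$G\otimes\Theta$ are GV, then $\sI_C\otimes\Theta^{\otimes s}$ is GV. If moreover $s\geq2$ and
$(G\otimes\Theta)^{\otimes2}$ is $M$-regular, then $\sI_C\otimes\Theta^{\otimes s}$ is
$M$-regular.
\end{prop}
\begin{proof}
We represent $K\to G\to E$ by maps of bounded complexes of vector bundles in non-positive
degrees. Replacing $G$ by a mapping cylinder, we may assume that $K\to G$ is a split
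injection in each degree.

\emph{Step 1.} Let $T_{w,j}\subset G^{\otimes w}$ be the sum of the subcomplexes
$M_1\otimes\cdots\otimes M_w$ in which at most $j$ factors equal $G$ and the others equal $K$.
We claim that for $w\geq j\geq0$ the complex $T_{w,j}[w-j]$ is an iterated extension of
complexes
\begin{equation}\label{pieces}
G^{\otimes u}\otimes(K[1])^{\otimes v}\qquad\mbox{with }\ 0\leq u\leq j,\quad v\geq0.
\end{equation}
This is clear for $j=0$ and for $j=w$. For $0<j<w$ the degreewise splitting gives an exact
sequence
$$0\longrightarrow T_{w-1,j-1}\otimes K\longrightarrow
(T_{w-1,j}\otimes K)\oplus(T_{w-1,j-1}\otimes G)\longrightarrow T_{w,j}\longrightarrow0.$$
So $T_{w,j}[w-j]$ is an iterated extension of
$$T_{w-1,j}[w-1-j]\otimes K[1],\qquad T_{w-1,j-1}[w-j]\otimes G,\qquad
T_{w-1,j-1}[w-j]\otimes K[1],$$
and the claim follows by induction on $w$.

\emph{Step 2.} Let $p:\rp=\rp(E)\to X$ be the bundle of rank one quotients. Let
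$\sC_K\subset\sC_G$ be the cones of the maps $p^*K(-1)\to\sO_\rp$ and $p^*G(-1)\to\sO_\rp$.
Both lie in $\rd^{\leq0}$ and have $\sH^0=\sO_{\rp(F)}$. Put $N=n+s$. Let
$T\subset\sC_G^{\otimes N}$ be the sum of the tensor products in which at most $s$ factors
equal $\sC_G$ and the others equal $\sC_K$. Then
$$\sO_\rp\subset\sC_K^{\otimes N}\subset T\subset\sC_G^{\otimes N}.$$
Applying $Rp_*(\,\cdot\,/\sO_\rp)[-1]$ to the last three complexes we get morphisms
$$J_K\longrightarrow J_T\longrightarrow J_G\longrightarrow\sO_X.$$

Filter $\sC_G^{\otimes N}$ by the number $w$ of factors taken from $p^*G(-1)[1]$. For the
induced filtration on $T$, the $w$-th graded piece is a direct sum of copies of
$p^*T_{w,s}(-w)[w]$. Now $Rp_*\sO_\rp(-w)$ vanishes for $0<w<s$, and equals
$(\Sym^{w-s}E\otimes\det E)^\vee[1-s]$ for $w\geq s$. Hence $J_T$ is an iterated extension of
complexes $T_{w,s}[w-s]\otimes P_b$ with $w\geq s$. By Step 1, $J_T\otimes\Theta^{\otimes s}$
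is an iterated extension of complexes
$$(G\otimes\Theta)^{\otimes u}\otimes\Theta^{\otimes(s-u)}\otimes(K[1])^{\otimes v}\otimes P_b,
\qquad0\leq u\leq s.$$
By Lemma \ref{gv} it is GV, and it is $M$-regular under the additional hypotheses.

\emph{Step 3.} The same filtration shows that $J_K,J_G\in\rd^{\leq0}$. The image of
$\sH^0(J_G)\to\sO_X$ maps to zero in $p_*\sO_{\rp(F)}$, so it lies in $\sI_C$. Thus we have
morphisms
$$J_K\longrightarrow J_T\longrightarrow\sI_C.$$
We check that the composition satisfies the hypotheses of Lemma \ref{cone}. Away from
$\rp(F)$ we have $\sC_K\in\rd^{\leq-1}$, and so $\sC_K^{\otimes N}\in\rd^{\leq-N}$. On
$X\setminus C$ the cone of $J_K\to\sI_C$ is $Rp_*\sC_K^{\otimes N}$, which therefore lies in
$\rd^{\leq-n-1}$. Near a smooth point of $C$ the map $\rp(F)\to C$ is an isomorphism, so the
cohomology sheaves of $\sC_K^{\otimes N}$ of degree $>-N$ have no higher direct images. There
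we get $\sH^0(Rp_*\sC_K^{\otimes N})=\sO_C$, and $\sH^0(J_K)\to\sI_C$ is surjective.

By the proof of Lemma \ref{cone}, $H^i(J_K\otimes L)\to H^i(\sI_C\otimes L)$ is surjective
for all $i>0$ and all line bundles $L$. This map factors through $H^i(J_T\otimes L)$. Hence
$V^i(\sI_C\otimes\Theta^{\otimes s})\subset V^i(J_T\otimes\Theta^{\otimes s})$ for $i>0$, and we
conclude by Step 2.
\end{proof}

We now choose $F$. Until the proof of Theorem \ref{main} we assume $k\geq2$, and we set
$$m:=g+1-k,\qquad A\in\Pic^m(\wC)\ \mbox{ general},\qquad F:=f_*A,\qquad Z:=V^0(F).$$
Note that $1\leq m\leq g-1$. As $A$ is general and $\chi(F\otimes\Theta)=r>0$, we have
$h^0(F\otimes\Theta\otimes P_b)=r$ for general $b$. We also set
$$\sL:=\sH^0\FM(F)\qquad\mbox{and}\qquad\wF:=\FM(\sL).$$
The complex $\wF$ is GV and lies in $\rd^{\leq0}$. The truncation $\FM(F)\to\sL$ induces a
morphism $\wF\to F$.

\begin{prop}\label{recip}
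The set $Z$ is the preimage of a smooth irreducible curve under the restriction map
$\hX\to\hB$, and $\sL$ is the pull-back of a line bundle on this curve. Moreover
$\sH^0(\wF)\to F$ is an isomorphism.
\end{prop}
\begin{proof}
The functor $\FM$ exchanges direct image under $B\subset X$ with pull-back under
$\hX\to\hB$, which is smooth with connected fibres. So we may assume $X=B$. Then the map
$\hX\to\Pic^m(\wC)$, $a\mapsto A\otimes f^*P_a$, is finite.

Let $D$ be a reduced divisor of large degree on $\wC$. Transforming
$0\to A\to A(D)\to A(D)|_D\to0$, we see that $\FM(F)$ is a two-term complex
$$\gamma:\sU\longrightarrow\sV$$
in degrees $-1$ and $0$. Here $\sV=\FM(f_*A(D))$ is a vector bundle, say of rank $v$, and $\sU$
is a sum of $v+k-2$ line bundles in $\Pic^0(\hX)$. The bundle $\sV$ is GV because its transform
is a sheaf. It is ample because it is a finite pull-back of a dual Picard bundle
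(\cite{ACGH} VII \S2).

The degeneracy scheme of $\gamma$ is the preimage of the Brill--Noether scheme $W_m(\wC)$.
Recall that $W_m\setminus W_m^1$ is smooth of dimension $m$, and that $\dim W_m^1\leq m-2$
since $m\leq g$. By Kleiman's theorem (\cite{Kl} Theorem 2) the preimage of $W_m^1$ is empty, and that of
$W_m$ is smooth of dimension $m+k-g=1$. It is non-empty and connected by the
Fulton--Lazarsfeld theorem \cite{FL}, as $\sU^\vee\otimes\sV$ is ample and the expected
dimension is positive. The cokernel $\sL$ of $\gamma$ is a line bundle on this curve, because
$\gamma$ has corank one there.

Since $\gamma$ degenerates in the expected codimension, its Buchsbaum--Rim complex is exact
(\cite{Ei} Theorem A2.10). So $\sR:=\ker\gamma$ has a left resolution whose $i$-th term is
\begin{equation}\label{BR}
\textstyle\bigwedge^{v+1+i}\sU\otimes(\Sym^i\sV\otimes\det\sV)^\vee,
\end{equation}
for $0\leq i\leq k-3$ (and $\sR=0$ if $k=2$). By Lemma \ref{gv}, $\Sym^i\sV$ is GV, and
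$\Sym^i\sV\otimes\det\sV\otimes P$ has no higher cohomology for any $P\in\Pic^0(\hX)$. By Serre
duality the twists of \eqref{BR} by $P$ have cohomology only in degree $k$. Therefore
$H^j(\sR\otimes P)=0$ for $j\leq2$ and all $P$, that is, $\FM(\sR)\in\rd^{\leq-3}$. The triangle
$\sR[1]\to\FM(F)\to\sL$ shows that the cone of $\wF\to F$ is $\FM(\sR)[-1]\in\rd^{\leq-2}$.
\end{proof}

For $a\in Z$ the quotient $\sL\to\rc(a)$ gives a morphism $P_{-a}\to\wF$. Its composition
with $\wF\to F$ is a non-zero section $t_a\in H^0(\wC,A\otimes f^*P_a)$. Consider the maps
$$\mu_b:H^0(\wF\otimes\Theta\otimes P_b)\longrightarrow H^0(F\otimes\Theta\otimes P_b).$$
By \eqref{pars} the source is dual to $H^0(Z,\sL\otimes\sE_b)$, and the map to it from
$H^0(\Theta\otimes P_{b-a})$ is dual to evaluation at $a$. Since $Z$ is reduced, the image of
$\mu_b$ is
\begin{equation}\label{U}
U_b=\sum_{a\in Z}t_a\cdot H^0(X,\Theta\otimes P_{b-a}).
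\end{equation}
We call $(a_1,\ldots,a_s)\in Z^s$ \emph{spanning} if the summands indexed by the $a_j$ span
$U_b$ for general $b$. It is enough to check this at one sufficiently general $b$. As
$\dim U_b\leq r$ for such $b$, spanning $r$-tuples exist.

By \eqref{pars}, $\FM(\wF\otimes\Theta)$ is locally a complex of free modules in non-negative
degrees, so its $\sH^0$ is reflexive. Let
$$\sS\subset\sH^0\FM(\wF\otimes\Theta)$$
be the saturation of the image of $\sH^0\FM(F\otimes\Theta)$. It is a reflexive sheaf with
general fibre $U_b^\vee$. A tuple $(a_1,\ldots,a_s)$ gives a morphism
$E:=\bigoplus_jP_{-a_j}\to\wF$, and hence a map from $\sS$ to the vector bundle
$\FM(E\otimes\Theta)$. If the tuple is spanning, this map is generically injective, and we
get an exact sequence
\begin{equation}\label{Q}
0\longrightarrow\sS\longrightarrow\FM(E\otimes\Theta)\longrightarrow\sQ\longrightarrow0.
\end{equation}

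\begin{prop}\label{span}
If $(a_1,\ldots,a_s)$ is spanning, then $\sI_C\otimes\Theta^{\otimes s}$ is GV. If moreover
$s\geq2$ and no associated variety of $\sQ$ is an abelian divisor, then
$\sI_C\otimes\Theta^{\otimes s}$ is $M$-regular.
\end{prop}
\begin{proof}
The morphism $\FM(F\otimes\Theta)\to\FM(\wF\otimes\Theta)$ goes from $\rd^{\leq0}$ to
$\rd^{\geq0}$, so it factors through $\sS$. With $F':=\FM(\sS)\otimes\Theta^{-1}$ we obtain
$$E\longrightarrow\wF\longrightarrow F'\longrightarrow F.$$
Let $K$ and $G$ be the fibres of $E\to\wF$ and $E\to F'$. Then $K\to E$ factors through $G$.
The complex $K[1]$ is GV because $\wF$ and $E[1]$ are. By \eqref{Q} we have
$\FM(G\otimes\Theta)=\sQ$, so $G\otimes\Theta$ is GV and $G\in\rd^{\leq0}$.

It follows that $E\to\sH^0(F')$ is surjective, hence so is $\sH^0(\wF)\to\sH^0(F')$. By
Proposition \ref{recip}, both maps $\sH^0(\wF)\to\sH^0(F')\to F$ are then isomorphisms. Thus
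$K\in\rd^{\leq0}$, and $\sH^0(K)\to E$ and $\sH^0(G)\to E$ have cokernel $F$. Proposition
\ref{en} now gives the first assertion.

Since $\sS$ is reflexive, \eqref{Q} shows that the associated varieties of $\sQ$ have
codimension at most one. If $W,W'$ are prime divisors with $W+W'\neq\hX$, then $W$ is invariant
under $W'-W'$, so it is an abelian divisor. Under the additional hypotheses
$(G\otimes\Theta)^{\otimes2}$ is therefore $M$-regular by Lemma \ref{gv}, and Proposition
\ref{en} applies again.
\end{proof}

This already shows that $\sI_C\otimes\Theta^{\otimes r}$ is GV, and it proves Theorem \ref{main}
if $X$ contains no elliptic curve. In general we have to avoid abelian divisors. It will be
enough to do so under the following assumption.
\begin{itemize}
\item[$(*)$] $r\geq3$, and $(X,\Theta)=\prod_i(X_i,\Theta_i)$, where each $\Theta_i$ is a
principal polarization with irreducible theta divisor and $C\to X_i$ is non-constant.
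\end{itemize}
Let $\theta_c$ be a generator of $H^0(\Theta\otimes P_c)$, and let
$\Xi:=\{c\in\hX\,|\,f^*\theta_c=0\}$. Under $\hX\cong X$, this is the set of $x$ such that $C+x$
lies in the theta divisor. A divisorial component of $\Xi$ would be a $B$-invariant component
of the theta divisor, which $(*)$ excludes. Hence $\codim\Xi\geq2$. For $c\notin\Xi$ we put
$D_c:=\divi(f^*\theta_c)\in\wC_d$, and we consider the rational maps
$$\psi_b:Z\dashrightarrow|A\otimes f^*(\Theta\otimes P_b)|,\qquad
a\longmapsto\divi(t_a)+D_{b-a}.$$
For general $b$, the map $\psi_b$ is given by the subspace $U_b^\vee$ of sections of the line
bundle $\sL_b:=\sL\otimes\sE_b$ on $Z$. Its base locus $Z\cap(b-\Xi)$ has codimension at least two
in $Z$.

\begin{lemma}\label{bir}
Assume $(*)$, and let $b$ be general. If $k<n$, then the image of $\psi_b$ has dimension at least
two. If $k=n$, then $\psi_b$ maps the curve $Z$ birationally onto its image.
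\end{lemma}
\begin{proof}
Suppose $k<n$. The divisor $\psi_b(a)$ determines $\divi(t_a)$, and hence the image of $a$ in
$\hB$, up to finitely many choices. On a general fibre of $Z$ over its image in $\hB$, the bundle $\sL_b$ is ample
and our linear system has no fixed divisor, so $\psi_b$ is not constant there. This proves
the first assertion.

Suppose $k=n$. We claim that the constructible set
$$\{(D,c)\in\wC_m\times(\hX\setminus\Xi)\ |\ D_{c'}\leq D+D_c\
\mbox{ for some }c'\notin\Xi,\ c'\neq c\}$$
is not dense. This suffices. Indeed, the map $\wC_m\times\hX\to\Pic^m(\wC)$,
$(D,a)\mapsto\sO(D)\otimes f^*P_{-a}$, is dominant with fibre $Z$ over $A$. So for general $A$,
$a\in Z$ and $b$, the pair $(\divi(t_a),b-a)$ lies outside this set, and then
$\psi_b(a')\neq\psi_b(a)$ for $a'\neq a$.

First we note that $D_{c'}\neq D_c$ if $c$ is general and $c'\neq c$. Otherwise, since
$\ker f^*$ is finite, there is an $\varepsilon\neq0$ with $D_{c+\varepsilon}=D_c$ whenever both sides are
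defined. As $\codim\Xi\geq2$, the principal theta divisor $\{c\,|\,\theta_c(0)=0\}$ would be
invariant under $\varepsilon$, which is impossible.

Now assume that the claim fails. Let $\Sigma\subset\wC_d$ be the closure of the family $\{D_c\}$.
For general $c$ and $D$, some member of $\Sigma$ is the sum of a subdivisor of $D_c$ and a
non-zero subdivisor of $D$. Letting $D$ vary, we find $D'\leq D_c$ and $1\leq j\leq m$ with
$D'+\wC_j\subset\Sigma$. Then $f^*\hX$ contains all the classes $\sO(x-y)$ with $x,y\in\wC$. Hence $g=n$
and $j=m=1$. So for general $c$ there is a point $x\in D_c$ such that
\begin{equation}\label{free}
D_c-x+\wC\subset\Sigma.
\end{equation}

The general $D_c$ is reduced. It is a sum of divisors $D_c^{i}$, of degrees $d_i\geq1$, where
$D_c^i$ depends only on the component of $c$ in $\hX_i$. The incidence variety
$\{(x,c)\,|\,x\in D_c^i\}$ is irreducible, because the theta divisor of $X_i$ is. So there is an
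index $i$ such that \eqref{free} holds for general $c$ and \emph{every} $x\in D_c^i$. The tangent
space of $\Sigma$ at $D_c$ is the image of the differential of $c\mapsto D_c$, and by \eqref{free} it
contains $\bigoplus_{x\in D_c^i}T_x\wC$. Therefore $\hX_i\dashrightarrow\wC_{d_i}$ is dominant.
This gives $d_i\leq\dim X_i$ and $f^*\hX_i=\Pic^0(\wC)$. Thus $X_i=X$ and $d\leq n$, contrary to
$r\geq3$.
\end{proof}

\begin{lemma}\label{abdiv}
Assume $(*)$, and that $\dim U_b=r$ for general $b$. Then there is a spanning $r$-tuple
for which the support of $\sQ$ contains no abelian divisor.
\end{lemma}
\begin{proof}
We first observe that $b\mapsto\sL_b\in\Pic(Z)$ has finite fibres. Indeed, the $\sE_b$ are the
translates of a principal polarization on $\hX$. Moreover, if the line bundle on $\hX$ given by
$x\in X$ is trivial on $Z$, then $\wF$ is invariant under translation by $x$. By Proposition
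\ref{recip} so is $C$, and the stabilizer of $C$ is finite since $k\geq2$.

As the $r$-tuple varies, the determinant of the evaluation map $\sS\to\FM(E\otimes\Theta)$ defines
an effective divisor
$$\Omega\subset Z^r\times\hX.$$
We need a fibre of $\Omega\to Z^r$ containing no abelian divisor.

No component of $\Omega$ has the form $Z^r\times W$. To see this, represent
$\FM(\wF\otimes\Theta)$ locally by a free complex in non-negative degrees. Then $\sS$ is saturated in
its term of degree zero, so it is a subbundle in codimension one. Hence at a general point $b$ of any
prime divisor $W$ the fibre of $\sS$ injects into $H^0(Z,\sL_b)$, and $r$ general points of $Z$ impose
independent conditions on it.

Suppose that every fibre of $\Omega\to Z^r$ contains an abelian divisor. There are only
countably many abelian subvarieties, so there is one, $Y\subset\hX$ of codimension one, such that
every fibre contains a translate of $Y$. The union of these translates is closed, and it contains
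a $Y$-invariant component $\Omega'$ of $\Omega$ that dominates $Z^r$. By the previous paragraph we may
assume, after permuting the factors, that $\Omega'$ dominates $Z^{r-1}\times\hX$.

Over a general point $(a_1,\ldots,a_{r-1},b)$, the fibre of $\Omega$ is the divisor $H_b\in|\sL_b|$ cut
by the hyperplane through $\psi_b(a_1),\ldots,\psi_b(a_{r-1})$. This is a general hyperplane of
$\rp^{r-1}$. The fibre of $\Omega'$ is a non-zero divisor $H'_b\leq H_b$. We now use Lemma \ref{bir}.

If $k<n$, then $H_b$ is reduced and irreducible by Bertini's theorem, so $H_b=H_b'$.

If $k=n$, then $H_b$ is reduced. Since $r-1\geq2$, the monodromy group of the hyperplane sections of
$\psi_b(Z)$ is the full symmetric group (\cite{ACGH} III \S1). So the ordered $r$-tuples of distinct
points lying in a transverse hyperplane section form an irreducible family. The component $\Omega'$ is
not a diagonal, as it dominates $Z^r$. Hence $H_b=H_b'+a_1+\cdots+a_{r-1}$.

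In both cases the $Y$-invariance of $\Omega'$ gives $H_{b+y}=H_b$ for general $y\in Y$. Thus
$\sL_{b+y}\cong\sL_b$. Since $\dim Y\geq1$, this contradicts our first observation.
\end{proof}

We can now assemble the proof of the main result.

\begin{proof}[Proof of Theorem \ref{main}]
We have to show that $\sI_C\otimes\Theta^{\otimes r}$ is $M$-regular.

Suppose first that $k=1$, so that $C$ is an elliptic curve and $r=d+1$. Let $\pi:X\to X/C$ be the
quotient map and $L:=\det\pi_*\Theta$. If $C'$ is the abelian subvariety complementary to $C$, then
$\Theta$ pulls back to $\Theta|_C\boxtimes\Theta|_{C'}$ on $C\times C'=X\times_{X/C}C'$. So $L$ pulls back to
$\Theta|_{C'}^{\otimes d}$ on $C'$. It follows that $L$ and $\Theta^{\otimes r}\otimes\pi^*L^{-1}$ are ample.
The sheaf $M=\sI_0\otimes L$ is GV. So is $\pi^*M=\sI_C\otimes\pi^*L$, because
$V^i(\pi^*M)\subset\pi^*\big(V^i(M)\cup V^{i-1}(M)\big)$. We conclude by Lemma \ref{gv} (ii).

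Let $k\geq2$. If there is a spanning $(r-1)$-tuple, then $\sI_C\otimes\Theta^{\otimes(r-1)}$ is GV by
Proposition \ref{span}, and Lemma \ref{gv} (ii) finishes the proof. Such a tuple exists if, for
general $b$, the restriction of $H^0(X,\Theta\otimes P_b)$ to $C$ has dimension at least two, since
then a single summand of \eqref{U} has dimension at least two. So we may assume that this
restriction has dimension one.

By the Decomposition Theorem (\cite{BL} Theorem 4.3.1) we can write
$$(X,\Theta)\cong(X_0,\Theta_0)\times\prod_{i\geq1}(X_i,\Theta_i),$$
where $|\Theta_0|$ has no fixed divisor and the other factors are principally polarized with
irreducible theta divisors. If the image of $C$ in $X_0$ were a curve, a general translate of it would
miss the base locus of $|\Theta_0|$, and the restriction would have dimension at least two. Hence
$(X,\Theta)=(X',\Theta')\times(X'',\Theta'')$ with $C\subset X'\times\{0\}$, where $X'$ is the product of those
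$X_i$, $i\geq1$, on which $C$ has non-constant projection. In the exact sequence
$$0\longrightarrow\Theta'^{\otimes r}\boxtimes(\sI_0\otimes\Theta''^{\otimes r})\longrightarrow
\sI_C\otimes\Theta^{\otimes r}\longrightarrow\sI_{C/X'}\otimes\Theta'^{\otimes r}\longrightarrow0$$
the first term has empty $V^i$ for $i>0$, as $r\geq2$. So we may replace $X$ by $X'$.

If $r=2$, then $(B,\Theta|_B)$ is the polarized Jacobian of $C$. Being principally polarized, it is a
factor of $(X,\Theta)$. No component of the theta divisor is $B$-invariant, so $B=X$. Thus $C$ is an
Abel--Jacobi curve, and these are $3$-$\Theta$-regular (\cite{PP1} Theorem 4.1).

If $r\geq3$, then $(*)$ holds. When $\dim U_b<r$ for general $b$, there is again a spanning
$(r-1)$-tuple. When $\dim U_b=r$, we apply Proposition \ref{span} to the tuple given by
Lemma \ref{abdiv}.
\end{proof}

\section{Extremal curves}
In Picard number one, the degree of $A$ can be lowered by one more.

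\begin{proof}[Proof of Theorem \ref{extremal}]
The variety $X$ is simple, so $k=n$. By the Matsusaka--Ran theorem we may assume
$s:=d-n+1\geq2$. Let now $A$ be general of degree $g-n$, and define $F$, $Z$, $\sL$, $\sV$, $\sR$ and
$\mu_b$ as before. The argument of Proposition \ref{recip} shows that $Z$ is finite, that
$\sL=\bigoplus_{a\in Z}\rc(a)$, and that $\sR$ is resolved by the bundles \eqref{BR} with $0\leq i\leq n-2$.

Let $\varphi:X\to\hX$ be the isogeny defined by $\Theta$. For general $b$, the bundle $\varphi^*\sE_b$ is a
direct sum of copies of a general line bundle algebraically equivalent to $\Theta$ (\cite{Mu}
Proposition 3.11). Moreover $\varphi^*\det\sV\equiv\lambda\Theta$ for a rational number $\lambda>0$. This
number is an integer, since it equals the endomorphism $\varphi_{\det\sV}\circ\varphi$ of $X$. As
$\varphi^*\Sym^i\sV$ is GV and $\lambda\geq1$, the bundle $\Sym^i\sV\otimes\det\sV\otimes\sE_b^\vee$ has no higher
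cohomology for general $b$. Serre duality and \eqref{BR} give $H^1(\sR\otimes\sE_b)=0$, so $\mu_b$ is
surjective by \eqref{pars}. Its target has dimension $s$. By \eqref{U} we find a map
$E=\bigoplus_{j=1}^sP_{-a_j}\to F$ that is surjective on sections after twisting by $\Theta\otimes P_b$, for
general $b$. Let $G$ be its fibre.

By Kleiman's theorem $\codim V^1(F\otimes\Theta)\geq s+1\geq3$. Hence $\FM(F\otimes\Theta)$ is a sheaf of
projective dimension at most one that is locally free in codimension two, and so it is reflexive. It
injects into $\FM(E\otimes\Theta)$ with cokernel $\FM(G\otimes\Theta)$. There are no abelian divisors in $\hX$.
As in Proposition \ref{span} we deduce that $G\in\rd^{\leq0}$, so that $E\to F$ is surjective with kernel $G$,
and that $(G\otimes\Theta)^{\otimes s}$ is $M$-regular.

Finally, let $\bigwedge^sG$ be the exterior power of a finite locally free resolution of $G$. It is a direct
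summand of $G^{\otimes s}$. The map $\bigwedge^sG\otimes\det E^\vee\to\sO_X$ is a quasi-isomorphism away from $C$.
Its image is the $0$-th Fitting ideal of $F$, which lies in $\sI_C$ and agrees with it at the smooth points of $C$.
By Lemma \ref{cone}, $\sI_C\otimes\Theta^{\otimes s}$ is $M$-regular.
\end{proof}

In the following examples we use that an $M$-regular sheaf is continuously globally generated
(\cite{PP1} Proposition 2.13). In particular it is a quotient of a direct sum of line bundles in $\Pic^0(X)$, and
it has positive Euler characteristic unless it is zero.

\begin{ex}\label{ex1}
An Abel--Jacobi curve of genus $n$ has $d=n$ and $\chi(\sI_C\otimes\Theta)=0$, so it is not
$2$-$\Theta$-regular.

For $d\geq3$, let $(X,\Theta)$ be a very general principally polarized abelian surface with real
multiplication by $\mathbf Z[\varepsilon]$, where $\varepsilon^2-d\varepsilon+1=0$. It is simple, and the totally positive
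unit $\varepsilon$ defines a second principal polarization (\cite{BL} \S5.2). Its theta divisor is a smooth curve
$C$ with $C^2=2$ and $(\Theta\cdot C)=d$. Then $\chi(\sI_C\otimes\Theta^{\otimes(d-1)})=2-d<0$, so $\sI_C$ is not
$d$-$\Theta$-regular. In both cases the bound of Theorem \ref{main} is attained.
\end{ex}

\begin{ex}\label{ex2}
Let $n\geq3$ and $e\geq2$. Take a hyperelliptic curve $\pi:H\to\rp^1$ of genus $n-1$, and an elliptic curve
$\Gamma$ with a map $\Gamma\to\rp^1$ of degree $e$, such that the two branch loci are disjoint. Give
$X=\Gamma\times J(H)$ the product principal polarization. The smooth ample divisor
$\Gamma\times_{\rp^1}H\subset\Gamma\times H$ is mapped by
$$(x,h)\longmapsto\big(x,\sO_H(2h)\otimes\pi^*\sO(-1)\big)$$
birationally onto a non-degenerate curve $C\subset X$ of degree $d=4e(n-1)+2$. The $2n$ Weierstrass points
of $H$ give $2ne$ distinct points of $C$ on the curve $\Gamma\times\{0\}$, which has degree one. Hence
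$\sI_C\otimes\Theta^{\otimes t}$ is not $M$-regular for $t<2ne$, and the regularity of $\sI_C$ is greater than
$$2ne=\frac{n}{2(n-1)}\,(d-2)>\frac d2.$$
\end{ex}

\end{document}
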